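\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the biwheel conjecture, with stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feng and Zhou recently proved the conjecture of de Carvalho, Lucchesi and
Murty that every sufficiently large brace of order $2r$ has at least
$(r-1)^2$ perfect matchings. We give a much shorter proof. It also shows
that the biwheel is the only extremal brace, and that every large simple
brace other than the biwheel and the extended biwheel exceeds the bound by
a constant factor.
\end{abstract}

\section{Introduction}

Let $m(G)$ be the number of perfect matchings of $G$. A connected graph
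with at least one edge is \emph{matching covered} if every edge lies in a
perfect matching. A \emph{brace} is a bipartite matching covered graph in
which no cut with at least two vertices on each side meets every perfect
matching exactly once.

The \emph{biwheel} of order $2r\ge8$ consists of a cycle of length $2r-2$
and two further vertices, one joined to each colour class of the cycle. It
is a brace with $(r-1)^2$ perfect matchings. Joining the two further
vertices gives the \emph{extended biwheel}, with $(r-1)^2+2$ perfect
matchings. We call all other simple braces \emph{ordinary}.

De Carvalho, Lucchesi and Murty \cite{CLM} proved that a brace of order
$2r$ has at least $(r-1)^2/2$ perfect matchings. They conjectured that the
minimum is $(r-1)^2$ for large $r$. Feng and Zhou \cite{FZ} proved this for
$r\ge r_0$, with an explicit $r_0>10^{214}$. To our knowledge theirs is the
only earlier proof. We prove the following.

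\begin{theorem}\label{thm:main}
Every ordinary brace of order $2r$, where $r\ge10^{25}$, has at least
$(1+10^{-7})r^2$ perfect matchings.
\end{theorem}

Deleting a parallel edge from a brace leaves a brace with fewer perfect
matchings. So we obtain the theorem of Feng and Zhou, together with the
case of equality.

\begin{corollary}
For $r\ge10^{25}$, the minimum number of perfect matchings in a brace of
order $2r$ is $(r-1)^2$, and only the biwheel attains it.
\end{corollary}

\paragraph{What is new.}
The constant-factor gap, the uniqueness statement and the smaller threshold
are new, but the main point is the proof. It has three intermediate
results, where \cite{FZ} has nineteen. Apart from textbook facts, it quotes
only the two theorems on which the bound $(r-1)^2/2$ of \cite{CLM} already
rests. Two ideas account for the saving.

First, if no cofactor $m(H-x-y)$ of a graph $H$ equals $1$, then a linear
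lower bound for $m(H)$ improves by a factor $3/2$ (Lemma~\ref{lem:linear}).
If some cofactor equals $1$, there is an exact formula for $m(H)$.
Together these give a single inequality, \eqref{eq:key}, for braces having
a vertex with about $r/2$ or more neighbours of degree three. This replaces
the forest expansion, the tree estimates and the three degree ranges of
\cite{FZ}.

Second, we run the induction with a potential that also counts edges. It
absorbs the constant loss in the critical reduction step, so we need
neither a structure theory of nearly extremal graphs nor Gurvits's
permanent inequality.

\paragraph{What is borrowed.}
We use no result of \cite{FZ}, but we keep several of its ideas: treating
large degrees directly and the rest by thin edges, counting paths when a
cofactor equals $1$, and charging exceptional cofactors to vertices of high
degree. Lemmas~\ref{lem:linear}(b) and~\ref{lem:cycle} are variants of its
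Lemmas~2.8 and~4.1.

\section{Notation and quoted results}

All graphs are bipartite, and may have parallel edges unless called simple.
If both colour classes of $H$ have the same size, this size is the
\emph{rank} of $H$. A vertex of degree three is \emph{cubic}. For $x,y$ in
different classes, $m(H-x-y)$ is a \emph{cofactor} of $H$, and $(x,y)$ is a
\emph{unit pair} if this cofactor equals $1$. The empty graph has one
perfect matching. If the classes $X,Y$ of $H$ have the same size, put
\[
 D(H)=|E(H)|-|V(H)|+2=2+\sum_{z\in Y}(d_H(z)-2).
\]

We use three standard facts (see \cite[Chapter~4]{LP} and
\cite[Section~1]{FKC}) and two theorems.

\begin{itemize}
\item[(F1)] For $H$ of rank at least two, with classes $X,Y$, the following
are equivalent: $H$ is matching covered; all cofactors of $H$ are positive;
$|N(U)|\ge|U|+1$ whenever $\emptyset\ne U\subsetneq X$.

\item[(F2)] $H$ is matching covered if and only if it can be built from one
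edge by adding \emph{ears}: odd paths with new internal vertices that join
two old vertices in different classes. Each ear raises $D$ by one and $m$
by a cofactor, so $m(H)\ge D(H)$.

\item[(F3)] In a brace $G$ of rank $r\ge3$, every subset $U$ of a class
with $1\le|U|\le r-2$ has $|N(U)|\ge|U|+2$. Hence $G$ has minimum degree at
least three, and $G-a-b$ is matching covered for all $a,b$ in different
classes.

\item[(T1)] (De Carvalho, Lucchesi and Murty \cite[Section~4]{CLM}.) A
bipartite matching covered graph of rank $q$ and minimum degree at least
three, possibly with parallel edges, has at least $4q-8$ perfect matchings.

\item[(T2)] (McCuaig \cite{Mc}; see also \cite{FKC}.) Let $G$ be a simple
brace of rank at least three that is not a prism, a M\"obius ladder or a
biwheel. Then $G$ has a \emph{strictly thin} edge: an edge $e$ such that
bicontracting the vertices of degree two in $G-e$ gives a simple brace.
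\end{itemize}
To \emph{bicontract} a vertex of degree two is to delete it and identify
its two neighbours. Prisms and M\"obius ladders are cubic and contain a
spanning ladder, so in rank $r$ they have at least
$2^{\lfloor r/2\rfloor}$ perfect matchings.

\section{Linear bounds}

Let $H$ be matching covered of rank at least two. Call a vertex $u$
\emph{narrow} if it has exactly two neighbours $v,w$, with $\alpha\ge1$
edges to $v$ and just one edge to $w$. To \emph{fold} $u$, delete it,
replace every remaining edge at $w$ by $\alpha$ parallel copies, and
identify $v$ and $w$ to a vertex $v'$. For $\alpha=1$ this is
bicontraction. The resulting graph $H'$ satisfies
\[
 m(H')=\alpha\,m(H-u-v)+m(H-u-w)=m(H).
\]
In the same way $m(H'-x-y)=m(H-x-y)$ if $v'\notin\{x,y\}$, while
$m(H'-x-v')=m(H-x-v)$. So every cofactor of $H'$ is a cofactor of $H$.
Thus $H'$ is matching covered, and it has no unit pair if $H$ has none.

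Note also that \emph{if $H$ has a unit pair $(x,y)$, then it has a narrow
vertex in each class}. Indeed, $H-x-y$ has a unique perfect matching, so it
has a vertex of degree one in each class, and such a vertex is narrow
in~$H$.

\begin{lemma}\label{lem:linear}
Let $H$ be matching covered. Let $D=D(H)$, and let $q=q(H)$ be the rank of
$H$ minus its number of vertices of degree two. Then
\begin{enumerate}
\item[(a)] $m(H)\ge4q-8$;
\item[(b)] $m(H)\ge D+q-10$;
\item[(c)] if $H$ has no unit pair, then $m(H)\ge\frac32(D+q-13)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In rank one, $m(H)=D$ and there is a unit pair, so the lemma holds. A
bicontraction preserves $m$ and $D$, and it does not decrease $q$, since it
lowers the number of vertices of degree two. So we may assume that $H$ has
minimum degree at least three and rank $q\ge2$. Then (a) is (T1).

For (b), omit the one-edge ears from a construction as in (F2). This gives
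a spanning matching covered subgraph with at most $3q$ edges and minimum
degree at least two. Restore at most $2q$ edges to reach minimum degree
three, and apply (T1). Each further edge adds a perfect matching, so
$m(H)\ge4q-8+|E(H)|-5q=D+q-10$.

We prove (c) by induction on the rank and then on the number of edges. Let
$X,Y$ be the classes. If $H$ has a narrow vertex, then $\alpha\ge2$.
Folding it keeps the minimum degree at least three and changes the number
of edges by $(\alpha-1)(d(w)-1)-(\alpha+1)\ge-1$. So $D+q=|E(H)|-q+2$ does
not decrease, and induction applies. Assume from now on that $H$ has no
narrow vertex.

Call an edge $e$ \emph{removable} if $H-e$ is matching covered. Every edge
lies in at least two perfect matchings. So induction also applies if $e$ is
removable and $H-e$ has minimum degree at least three and no unit pair.
Hence we may assume:
\begin{itemize}
\item[$(*)$] if $e$ is removable and has no cubic end, then $H-e$ has a
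narrow vertex in $X$.
\end{itemize}
By (b), it now suffices to find a matching covered subgraph $H''$ with
\[
 m(H'')\le\tfrac23m(H)\qquad\text{and}\qquad D(H'')+q(H'')\ge D+q-3 .
\]

\emph{Suppose that $H$ has parallel edges.} Their ends are not cubic, since
no vertex is narrow. Choose $u\in X$ and $v\in Y$ joined by the most edges.
By $(*)$, deleting one of these edges makes $u$ narrow. So $u$ has exactly
two neighbours and two edges to each. Delete one edge from each pair. This
halves $m$ and lowers $D+q$ by three.

\emph{Suppose that $H$ is simple.} It suffices to find a cubic vertex whose
three edges are removable. One of them lies in at least a third of the
perfect matchings, and deleting it lowers $D+q$ by at most three. (This
averaging goes back to Voorhoeve \cite{V}. The existence of the vertex is
\cite[Lemma~4.4]{CLM}; we include a proof.)

Call a nonempty subset $U$ of either class \emph{tight} if
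$|N(U)|=|U|+1$. For example, a class minus one vertex is tight. Let $U$ be
a smallest tight set. Then $|U|\ge2$. By $(*)$ every removable edge has a
cubic end; this condition is symmetric in $X$ and $Y$, so we may assume
$U\subseteq X$.

Suppose that an edge $e=uy$ with $u\in U$ is not removable. By (F1) there
is a tight set $Z\ni u$ such that $e$ is the only edge from $Z$ to $y$. The
set $Y\setminus N_{H-e}(Z)$ has $q-|Z|$ elements and all its neighbours lie
in $(X\setminus Z)\cup\{u\}$, so it is tight. Hence $|U|\le q-|Z|$, and so
$U\cup Z\ne X$. Therefore
\[
 |N(U\cap Z)|\le|N(U)|+|N(Z)|-|N(U\cup Z)|\le|U\cap Z|+1,
\]
and minimality gives $U\subseteq Z$. But then $y\notin N(U-u)$, so $U-u$ is
tight, a contradiction.

Thus all edges at $U$ are removable, and we are done if $U$ contains a
cubic vertex. Otherwise all $|U|+1$ vertices of $N(U)$ are cubic. They
receive at least $4|U|>2(|U|+1)$ edges from $U$, so one of them has all
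three of its edges going to $U$.
\end{proof}

\section{Braces with a hub}

We first treat braces that are close to a biwheel.

\begin{lemma}\label{lem:cycle}
Let $G$ be an ordinary brace of rank $r\ge4$, let $a,b$ lie in different
classes, and put $H=G-a-b$ and $\xi=D(H)-2$. If $\xi\le(r-1)/4$, then
\[
 m(G)\ge(r-1-\xi)^2+\tfrac16(r-1-4\xi)^2 .
\]
\end{lemma}

\begin{proof}
Every vertex of degree two in $H$ is adjacent to $a$ or $b$. Since $G$ is
ordinary, $H$ is not a cycle, so $\xi\ge1$. Also
\begin{equation}\label{eq:pairs}
 m(G)\ge\sum m(H-x-y),
\end{equation}
summed over the pairs of degree-two vertices of $H$ in different classes.
Each class of $H$ has at most $\xi$ vertices of larger degree. So there are
at least $(r-1-\xi)^2$ terms, each at least $1$.

The vertices of larger degree have degree sum at most $6\xi$. Hence the
vertices of degree two induce at most $3\xi$ paths. Let $v_1\dots v_L$ be
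one of them, and put $k=\lfloor(L-1)/2\rfloor\ge L/2-1$. Take $i<j\le2k$
with $i$ odd and $j$ even; there are at least $k^2/2$ choices. A perfect
matching of $H$ perfectly matches either $v_i\dots v_j$ or
$v_{i+1}\dots v_{j+1}$. Switching along that subpath shows that
\[
 m(H-v_i-v_j)+m(H-v_{i+1}-v_{j+1})\ge m(H)\ge\xi+2 .
\]
Different choices involve different terms of \eqref{eq:pairs}. So each path
adds at least $\xi k^2/2$ to our bound. Over all paths,
$\sum k\ge r-1-4\xi$, and Cauchy--Schwarz gives
$\sum k^2\ge(r-1-4\xi)^2/(3\xi)$.
\end{proof}

Put $\eta=10^{-4}$. In a brace of rank $r$, a \emph{hub} is a vertex with
at least $(\frac12-\eta)r$ cubic neighbours.

\begin{proposition}\label{prop:hub}
If an ordinary brace $G$ of rank $r\ge10^{12}$ has a hub, then
$m(G)\ge(1+\eta)r^2$.
\end{proposition}

\begin{proof}
Suppose that $m(G)<(1+\eta)r^2$. We absorb error terms using
$\eta r\ge100\sqrt r$.

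Let $A,B$ be the classes and let $a\in A$ be a hub. Let $C$ be the set of
its cubic neighbours, and put
\[
 Q=B\setminus C,\quad c=|C|,\quad p=|Q|=r-c,\quad
 \sigma=c+\sum_{x\in A-a}(d_G(x)-3),\quad \theta=\min\{p,\sigma/2\}.
\]
Thus $\sigma\ge c$. For $z\in B$, let $d(z)$ be the degree of $z$ in $G-a$.
It equals $2$ on $C$ and is at least $3$ on $Q$. Counting the edges of
$G-a$ from both sides gives $\sum_{z\in Q}(d(z)-3)=\sigma-3$.

For $y\in C$ let $H_y=G-a-y$ and $h_y=m(H_y)$. Then
\[
 m(G)\ge\sum_{y\in C}h_y,\qquad h_y\ge D:=D(H_y)=p+\sigma-1\ge r-1 .
\]
In particular $cD<(1+\eta)r^2$, so $p+\sigma<2.1r$ and $G-a$ has fewer than
$5r$ edges. Call $z\in B$ \emph{high} if $d(z)>\sqrt r$. There are at most
$5\sqrt r$ high vertices, so
\begin{equation}\label{eq:high}
 \sum_{z\text{ high}}d(z)\le\sigma+15\sqrt r .
\end{equation}

\medskip\noindent\emph{Step 1: the linear bounds.}
At most $c+1$ vertices of $H_y$ have degree two, so $q(H_y)\ge p-2$.
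Lemma~\ref{lem:linear} gives $h_y\ge4p-16$ and $h_y\ge2p+\sigma-13$. Use
the second bound if $\theta=p$, and the average of the two otherwise. With
part (c) of the lemma, we obtain
\begin{align}
 h_y&\ge3p+\sigma-\theta-16&&\text{for all }y\in C,\label{eq:all}\\
 h_y&\ge3p+\tfrac32\sigma-24&&\text{if $H_y$ has no unit pair.}
 \label{eq:nounit}
\end{align}

\medskip\noindent\emph{Step 2: unit pairs.}
Suppose that $H_y$ has a unit pair, and fix one, $(s,t)$, with $s\in A$.
For $z\in B-y-t$, let $z^*$ be the partner of $z$ in the unique perfect
matching $M$ of $H_y-s-t$. Draw an arc from $z$ to every other neighbour of
$z^*$ in $H_y$. This digraph on $B-y$ is acyclic, since $M$ is unique.
Taking symmetric differences with $M$ shows that
$\rho(z):=m(H_y-s-z)\ge1$ is the number of directed paths from $z$ to $t$.
Hence
\begin{equation}\label{eq:rec}
 \rho(t)=1,\qquad
 \rho(z)=\sum_{z'\in N_{H_y}(z^*)-z}\rho(z')\quad(z\ne t).
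\end{equation}
So in $H_y$ the sum of $\rho$ over the neighbours of $z^*$ is $2\rho(z)$,
while its sum over the neighbours of $s$ is $h_y$. Adding these gives
$\sum_zd(z)\rho(z)=h_y+2\sum_z\rho(z)-2$, that is,
\begin{equation}\label{eq:identity}
 h_y-D=\sum_{z\in Q}(d(z)-2)(\rho(z)-1).
\end{equation}

Let $Z_i=\{z:\rho(z)=i\}$. If $z\in Z_1-t$, then by \eqref{eq:rec} the
vertex $z^*$ has just two neighbours in $H_y$, both in $Z_1$. So $z^*$ is
one of the two neighbours of $y$ in $G-a$. Hence $|Z_1|\le3$, and these
partners link $Z_1$ into a path $P_y$ in $H_y$.

Let $\Lambda$ be the set of $z\ne t$ such that $z^*$ is adjacent in $G$ to
$y$ or to two vertices of $Z_1$. For $z\notin\Lambda\cup\{t\}$, the sum in
\eqref{eq:rec} has at least two terms, and at most one of them is $1$. So
$\rho(z)\ge3$, with equality only if $z^*$ has a neighbour in $Z_2$. Thus
\[
 Z_2\subseteq\Lambda,\qquad
 |Z_3\setminus\Lambda|\le\sum_{z\in Z_2}(d(z)-1)
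 =|Z_2\cap C|+\sum_{z\in Z_2\cap Q}(d(z)-1).
\]
The term of $z$ in \eqref{eq:identity} is at least $3$ if $\rho(z)\ge4$, at
least $2$ if $\rho(z)=3$, and equal to $d(z)-2$ if $\rho(z)=2$. Therefore
\begin{equation}\label{eq:unit}
 h_y\ge D+3p-9-|Z_3|+\sum_{z\in Z_2\cap Q}(d(z)-5)
 \ge4p+\sigma-10-|\Lambda|-3|Z_2\cap Q| .
\end{equation}

\medskip\noindent\emph{Step 3: bad vertices.}
Call $y\in C$ \emph{bad} if $H_y$ has a unit pair and its set $Z_1$
contains two high vertices. Otherwise call $y$ \emph{good}. Let $\beta$ be
the number of bad vertices. Let $\nu$ be the number of vertices of $A-a$
with at least two high neighbours and no neighbour in $C$.

For bad $y$, take the subpath of $P_y$ between two high vertices. It avoids
$C$: a vertex of $C$ on it would have the same three neighbours in $G$ as
$y$, contrary to (F3). So its two end edges join high vertices to vertices
whose only neighbour in $C$ is $y$. These edges are different for different
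$y$, and they miss the vertices counted by $\nu$. By \eqref{eq:high},
\begin{equation}\label{eq:bad}
 2\beta+2\nu\le\sigma+\eta r .
\end{equation}

We now bound the losses in \eqref{eq:unit}. At most $2+3\sqrt r$ vertices
of $A-a$ are adjacent to $y$ or to a vertex of $Z_1$ that is not high. Set
aside the $z\in\Lambda$ with such a partner. For every remaining
$z\in\Lambda$, the partner $z^*$ has two high neighbours in $Z_1$. So none
remain if $y$ is good, and by \eqref{eq:high} at most $\sigma/2+8\sqrt r$
remain in any case. If a remaining $z$ lies in $Z_2\cap Q$, then by
\eqref{eq:rec} the only other neighbour of $z^*$ is $z$, so $z^*$ is
counted by $\nu$. Combining this with \eqref{eq:nounit}, we obtain
\begin{align}
 h_y&\ge3p+\sigma+\theta-\eta r&&\text{for good }y,\label{eq:good}\\
 h_y&\ge\min\{3p+\tfrac32\sigma,\ 4p+\tfrac12\sigma\}-3\nu-\eta r
 &&\text{for all }y\in C.\label{eq:nu}
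\end{align}

\medskip\noindent\emph{Step 4: summation.}
Sum \eqref{eq:good} over the good $y$ and \eqref{eq:all} over the bad $y$.
Then use \eqref{eq:bad}, $\theta\le p$ and $\sigma\ge c$:
\begin{align*}
 m(G)&\ge c(3p+\sigma-\eta r)+\theta(c-2\beta)\\
 &\ge c(3p+\sigma)-p(\sigma-c)+2\theta\nu-\eta r^2\\
 &=r^2+(c-p)(p+\sigma-c)+2\theta\nu-\eta r^2 .
\end{align*}
Hence
\begin{equation}\label{eq:key}
 (c-p)(p+\sigma-c)+2\theta\nu<2\eta r^2 .
\end{equation}

\emph{Suppose that $c\le0.51r$.} Then $c,p,\sigma\ge0.49r$ and
$\theta\ge0.24r$. Since $c-p\ge-2\eta r$ and $0\le p+\sigma-c\le2r$,
inequality \eqref{eq:key} gives $\nu<13\eta r$. By \eqref{eq:nu}, every
$h_y$ is at least $2.2r$. So $m(G)\ge0.49\cdot2.2\,r^2>1.07r^2$, a
contradiction.

\emph{Suppose that $c>0.51r$.} Then \eqref{eq:key} gives
$p+\sigma-c<0.01r$. So $c>0.99r$ and $2c-\sigma>0.99r$. By \eqref{eq:bad},
at least $0.49r$ vertices of $C$ are good. Also
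\[
 \sum_{y\in C}(h_y-D)<(1+\eta)r^2-0.99r(r-1)<0.011r^2,
\]
and each term is nonnegative. So some good $y$ has $h_y-D<0.023r$. By
\eqref{eq:nounit}, $H_y$ has a unit pair. Choose $b\in Z_1$ with $d(b)$
largest. The other vertices of $Z_1$ are not high, so \eqref{eq:identity}
gives
\[
 D(G-a-b)-2=\sum_{z\in Q-b}(d(z)-2)\le h_y-D+2\sqrt r<r/40 .
\]
Now Lemma~\ref{lem:cycle} gives $m(G)\ge(0.97^2+0.89^2/6)r^2>1.07r^2$,
again a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Put $\eps=\eta/400=2.5\cdot10^{-7}$. For a simple brace $G$ of rank
$r\ge3$, define
\[
 W=W(G)=3|E(G)|-8r\ge r,\qquad \Phi(G)=r^2+\eps W^2 .
\]
The quantity $W$ is chosen so that it \emph{increases} when we reduce $G$
along an edge with two cubic ends. We prove by induction on the number of
edges that every ordinary brace of rank $r\ge3$ satisfies
\begin{equation}\label{eq:claim}
 m(G)\ge\Phi(G)-10^{43}.
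\end{equation}
Since $\Phi(G)\ge(1+\eps)r^2$, this gives the theorem for $r\ge10^{25}$.

If $r<10^{12}$, then $W\le3r^2$ and $\Phi(G)<10^{43}$. So let
$r\ge10^{12}$. If $W\le20r$ and $G$ has a hub, then
Proposition~\ref{prop:hub} gives $m(G)\ge(1+\eta)r^2\ge\Phi(G)$. If $G$ is
a prism or a M\"obius ladder, then $W=r$ and
$m(G)\ge2^{\lfloor r/2\rfloor}\ge\Phi(G)$.

Otherwise, let $uv$ be a strictly thin edge given by (T2), and let $K$ be
the resulting simple brace. Let $i\in\{0,1,2\}$ be the number of cubic ends
of $uv$. Then $K$ has rank $r-i$ and $|E(G)|-1-2i$ edges, so
$W(K)=W-(3-2i)$. With $H=G-u-v$, we have
\[
 m(G)=m(K)+m(H),\qquad \Phi(G)-\Phi(K)\le2ir+2(3-2i)\eps W .
\]
So it suffices to show that $K$ is ordinary and that
\begin{equation}\label{eq:gain}
 m(H)\ge2ir+2(3-2i)\eps W .
\end{equation}

\medskip\noindent\emph{Case 1: $W>20r$.}
Then $K$ has more than $4r$ edges, so it is ordinary. Moreover,
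\[
 m(H)\ge D(H)\ge|E(G)|-4r=\frac{W-4r}{3}\ge4r+\frac{W}{15},
\]
which implies \eqref{eq:gain}.

\medskip\noindent\emph{Case 2: $W\le20r$ and $G$ has no hub.}
If $K$ were not ordinary, it would have a vertex with at least $r-3$ cubic
neighbours. This vertex comes from at most two vertices of $G$. Every cubic
vertex of $K$ other than $u,v$ is a cubic vertex of $G$, since identified
vertices have degree at least four. So some vertex of $G$ would have at
least $(r-5)/2$ cubic neighbours, and would be a hub. Hence $K$ is
ordinary.

It remains to check \eqref{eq:gain}. We have $14\le\eps W\le\eta r/20$.
Every vertex of degree two in $H$ is a cubic neighbour of $u$ or $v$ in
$G$. We use (F2) for $i=0$, and Lemma~\ref{lem:linear}(a) otherwise.
\begin{itemize}
\item If $i=0$, then each class of $H$ has fewer than $r/2$ vertices of
degree two. So $m(H)\ge D(H)\ge r/2\ge6\eps W$.
\item If $i=1$, then $q(H)\ge(\frac12+\eta)r-3$. So
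$m(H)\ge2r+4\eta r-20\ge2r+2\eps W$.
\item If $i=2$, then $q(H)\ge r-5$. So $m(H)\ge4r-28\ge4r-2\eps W$.
\end{itemize}
This proves \eqref{eq:claim}, and with it Theorem~\ref{thm:main}. \qed

\end{document}
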